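\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{axcont}{Axiom Cont}
\newtheorem*{axsc}{Axiom SC}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Codisc}{\operatorname{Codisc}}
\newcommand{\shape}{\mathord{\smallint}}
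\newcommand{\uK}{\underline{K}}

\title{The real line from the axioms of cohesion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Real-cohesive homotopy type theory links homotopy theory to topology through an axiom that names the Dedekind real line. We show that in Grothendieck toposes the main consequence of this axiom already follows from Lawvere's axioms of cohesion, which mention no numbers. If the functor of pieces preserves discrete powers (Lawvere's ``continuity'') and some piece has two points, then the Dedekind reals are connected. The topos then contains all manifolds and CW complexes as a full subcategory, and in an $\infty$-topos their shapes are their classical homotopy types. Behind this is a theorem about arbitrary Grothendieck toposes: an accessible product-preserving functor that identifies two disjoint points must contract the real line. Shulman conjectured the opposite implication, that real-cohesion and choice imply continuity. We construct an $\infty$-topos in which all of his axioms hold and continuity fails.
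\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Why the real numbers?}

Lawvere (2007) proposed to recognize a topos $\E$ as a category of spaces by a string of adjoint functors
\[ \pi_0 \dashv \Disc \dashv \Gamma \dashv \Codisc \]
between $\E$ and $\Set$, where $\Gamma X$ is the set of points of $X$ and $\pi_0X$ is its set of pieces. In Schreiber's (2013) version for $\infty$-toposes, the set of pieces is replaced by an $\infty$-groupoid $\shape X$, the \emph{shape}. These functors by themselves have little to do with topology. Simplicial sets have them, for example.

In order to prove theorems of topology in this setting, Shulman (2018) added the axiom of \emph{real-cohesion}, R$\flat$. It concerns the object $R$ of Dedekind real numbers, and says that an object $A$ is discrete exactly when $A\to A^R$ is an equivalence. Its main consequence, and the one that drives his proof of Brouwer's fixed-point theorem, is that $\shape R$ is contractible. This is a substantial assumption: in simplicial sets $R$ is discrete. It is natural to ask whether the real line has to be put in by hand like this, or whether some general principle about points and pieces selects it.

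There is a candidate in Lawvere's own list. His \emph{continuity} axiom says that
\[ \pi_0(X^{\Disc S}) \longrightarrow (\pi_0X)^S \]
is bijective for every set $S$. It fails for simplicial sets, because a sequence of longer and longer zigzags of edges does not form a zigzag in the product. In a message quoted by Marmolejo and Menni (2017, \S1), Lawvere says that only the continuous examples satisfy this axiom, and asks whether the gap between combinatorial and continuous toposes is a theorem. Menni (2014) proved that presheaf toposes satisfy it only degenerately, and built nondegenerate examples from piecewise linear maps of real intervals. Shulman (2018, \S10.3) conjectured that it follows from R$\flat$ and the axiom of choice.

\subsection*{Continuity produces the continuum}

We will show that the true implication runs from continuity to the real line.

\begin{mainthm}\label{A}
Let $\E$ be a pre-cohesive Grothendieck topos that satisfies continuity, and in which some piece of some object has two points.
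\begin{enumerate}
\item The object $R$ of Dedekind reals is connected.
\item The category of regular Hausdorff $\Delta$-generated spaces and continuous maps, which includes all manifolds and CW complexes, embeds fully faithfully in $\E$, with $\R$ going to $R$.
\item If $\E$ consists of the $0$-truncated objects of a pre-cohesive $\infty$-topos, then the shape of every manifold and CW complex is its classical fundamental $\infty$-groupoid. In particular, $\shape R$ is contractible.
\end{enumerate}
\end{mainthm}

Thus every Grothendieck topos satisfying Lawvere's axioms contains classical topology, apart from the degenerate ones where points and pieces coincide.

The reason has nothing special to do with cohesion. Call two points of an object \emph{disjoint} if their equalizer is initial.

\begin{mainthm}\label{B}
Let $\E$ be any Grothendieck topos and $F:\E\to\Set$ an accessible functor that preserves small products. If $F$ identifies two disjoint points of some object, then $F(R)$ is a singleton.
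\end{mainthm}

This applies to abstract homotopy theory as well. In a Cisinski model structure whose weak equivalences are closed under products, the real line is necessarily contractible (Corollary~\ref{model}).

The idea of the proof is as follows. Multiply together all sufficiently small bipointed objects whose two points are identified by $F$. The product $P$ is again such an object, and it maps to every other one. In particular it maps to two copies of itself placed end to end. Iterating this subdivision defines a real number on $P$, which is $0$ at one end and $1$ at the other.

\subsection*{The converse fails}

Our last result refutes Shulman's conjecture, even in the presence of his classicality axioms LEM, AC, and T.

\begin{mainthm}\label{Cthm}
There is a pre-cohesive $\infty$-topos satisfying \textup{R$\flat$}, \textup{LEM}, \textup{AC}, and \textup{T}, with a $0$-truncated object $A$ such that $\shape(A^{\N})\to(\shape A)^{\N}$ is not injective on components.
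\end{mainthm}

In this model the real line is covered by convex bundles that have no local sections. Each of them has contractible shape, but their product has uncountably many pieces.

\subsection*{On what is borrowed}

Both halves of the proof of Theorem~\ref{B} use ideas of Freyd. The product $P$ is the weakly initial object from the adjoint functor theorem. The passage from a subdivision to a real number is the existence half of his description of $[0,1]$ as a terminal coalgebra (Freyd 2008; for toposes see Johnstone 2002, \S D4.7), which we prove directly in the form we need. Such a universal property says what the interval is, but it does not say that the interval is connected. The new observation is that preservation of products supplies a \emph{connected} coalgebra.

The universal intervals of \S\ref{sec:cont} are a strong form of Menni's (2014) ``connectors''. Theorem~\ref{embed} extends, at the level of models, the continuity theorem for maps $R\to R$ that Shulman (2018, \S11) derives from R$\flat$ and T. The descent argument in Theorem~\ref{shape} is the usual one for sheaves on manifolds. The bundles in \S\ref{sec:counter} are modeled on Michael's (1956) convex-valued maps without continuous selections.

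\subsection*{Outline of the paper}

In \S\ref{sec:freyd} we obtain real numbers from subdivisions, and in \S\ref{sec:products} we prove Theorem~\ref{B}. Part (1) of Theorem~\ref{A} is proved in \S\ref{sec:cont}, and parts (2) and (3) in \S\ref{sec:top}. The model of Theorem~\ref{Cthm} is built in \S\ref{sec:counter}.

\subsection*{On axioms and notation}

We work in ZFC. All toposes are Grothendieck toposes, and $\infty$-toposes are as in Lurie (2009). A \emph{point} of $X$ is a map $1\to X$.

Following Menni, a topos is \textbf{pre-cohesive} if its global sections functor $\Gamma$ lies in an adjoint string as above, $\Disc$ is fully faithful, $\pi_0$ preserves finite products, and each canonical map $\Gamma X\to\pi_0X$ is surjective. An object $X$ is \emph{connected} if $\pi_0X=1$, and \emph{discrete} if $\Disc\Gamma X\to X$ is invertible. Pre-cohesive $\infty$-toposes are defined in the same way over $\infty$-groupoids, with $\shape$ in place of $\pi_0$ and with $\Gamma X\to\shape X$ surjective on components. This corresponds to Shulman's Axiom C1. We consider two further conditions, and mark the results that assume them.

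\begin{axcont}[Continuity]
For every object $X$ and set $S$, the canonical map $\pi_0(X^{\Disc S})\to(\pi_0X)^S$ is bijective.
\end{axcont}

\begin{axsc}[Sufficient cohesion]
Some connected object has two distinct points.
\end{axsc}

For an $\infty$-topos, the property conjectured by Shulman is that $\shape(A^{\Disc S})\to(\shape A)^S$ is an equivalence for all $0$-truncated $A$ and all sets $S$. Taking components shows that this implies Axiom Cont for the topos of $0$-truncated objects.

\subsection*{Vistas}

Our theorems are about toposes, and are not derivations inside type theory. Theorem~\ref{Cthm} gives an unprovability result to the extent that spatial type theory is sound for local $\infty$-toposes, the same proviso that applies to the models in Shulman (2018). Two questions are left open.
\begin{itemize}
\item The proof of Theorem~\ref{B} uses local presentability. I do not know whether continuity makes $R$ connected in an elementary topos, or in cohesive type theory, without a smallness assumption.
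\item The proof also uses products as large as a presentation of $\E$. I do not know whether countable products would suffice.
\end{itemize}

\section{Intervals that subdivide themselves}\label{sec:freyd}

In this section and the next, $\E$ is an arbitrary topos. Recall that a map $h:U\to R$ is a \emph{Dedekind cut} on $U$. It consists of subobjects $L_q,M_q\subseteq U$ for $q\in\Q$, the places where $q<h$ and $h<q$ respectively, such that
\begin{gather*}
\textstyle\bigcup_q L_q=U=\bigcup_q M_q,\qquad L_q=\bigcup_{r>q}L_r,\qquad M_r=\bigcup_{q<r}M_q,\\
L_q\cap M_q=0,\qquad L_q\cup M_r=U\ \text{ for } q<r.
\end{gather*}
Equivalently, it is a frame homomorphism from the open sets $\OO(\R)$ to $\Sub(U)$ (Johnstone 2002, \S D4.7).

The second description makes sense for any topological space $X$. Let $X_\E\subseteq\prod_{\OO(X)}\Omega$ be the object that represents frame homomorphisms $\OO(X)\to\Sub(U)$. This is functorial in $X$, and $R=\R_\E$. The generic homomorphism sends an open set $G\subseteq X$ to the subobject $G_\E\subseteq X_\E$, so $G\mapsto G_\E$ preserves unions and finite intersections. If $K$ is locally compact Hausdorff, then $\OO(X\times K)$ is the coproduct of the frames $\OO(X)$ and $\OO(K)$ (Johnstone 1982, II.2.13), and hence
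\begin{equation}\label{prod}
(X\times K)_\E\cong X_\E\times K_\E.
\end{equation}
In particular, $R$ inherits a ring structure from $\R$.

For a bipointed object $(P,a,b)$, the \emph{wedge} $P\vee P$ is the pushout that identifies $b$ in one copy of $P$ with $a$ in another. We write $l,r:P\to P\vee P$ for the injections, and give the wedge the two points $l(a)$ and $r(b)$. A pushout of monomorphisms in a topos is also a pullback, and its injections are monic and jointly epic. Thus, in the internal language, $l(y)=r(z)$ holds exactly when $y=b$ and $z=a$.

\begin{lem}\label{freyd}
Suppose $a$ and $b$ are disjoint points of $P$, and $c:P\to P\vee P$ is a bipointed map. Then there is a map $h:P\to R$ with $h(a)=0$ and $h(b)=1$.
\end{lem}
\begin{proof}
Let $\lambda(t)=t/2$ and $\rho(t)=(1+t)/2$. By a dyadic interval we mean an interval $[k2^{-n},(k+1)2^{-n}]\subseteq[0,1]$. Each one other than $[0,1]$ is uniquely of the form $\lambda I$ or $\rho I$, so we may define subobjects of $P$ recursively by
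\[ P_{[0,1]}=P,\qquad P_{\lambda I}=c^{-1}(lP_I),\qquad P_{\rho I}=c^{-1}(rP_I). \]
They have the following four properties, each proved by induction.

(i) \emph{For each $n$, the $P_I$ with $I$ of length $2^{-n}$ cover $P$.} Indeed, images and preimages preserve unions, and $lP\cup rP=P\vee P$.

(ii) \emph{For each $n$, we have $a\in P_{[0,2^{-n}]}$ and $b\in P_{[1-2^{-n},1]}$.} This follows from $c(a)=l(a)$ and $c(b)=r(b)$.

(iii) \emph{If $0\notin I$ then $a$ is disjoint from $P_I$, and if $1\notin I$ then $b$ is disjoint from $P_I$.} We argue internally. If $a\in P_{\lambda I}$, then $l(a)\in lP_I$, so $a\in P_I$ and the inductive hypothesis applies. If $a\in P_{\rho I}$, then $l(a)=r(z)$ for some $z$, so $a=b$, which is false. The argument for $b$ is symmetric.

(iv) \emph{If $I\cap J=\emptyset$ then $P_I\cap P_J=0$.} Neither interval can be $[0,1]$. Since $l$ is monic, $P_{\lambda I}\cap P_{\lambda J}=c^{-1}(l(P_I\cap P_J))$, and likewise for $\rho$, so these cases follow by induction. If $\lambda I\cap\rho J=\emptyset$, then $1\notin I$ or $0\notin J$. But an element $x$ of $P_{\lambda I}\cap P_{\rho J}$ has $c(x)=l(y)=r(z)$ with $y\in P_I$ and $z\in P_J$. Then $y=b$ and $z=a$, contradicting (iii).

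Now put
\[ L_q=\bigcup\{P_I : q<\min I\},\qquad M_q=\bigcup\{P_I:\max I<q\}. \]
Then $L_{-1}=M_2=P$, and the two roundedness conditions hold because the inequalities are strict. By (iv) we have $L_q\cap M_q=0$. Given rationals $q<q'$, choose $n$ with $2^{-n}<q'-q$. Every $I$ of length $2^{-n}$ has $q<\min I$ or $\max I<q'$, so $L_q\cup M_{q'}=P$ by (i). Thus we have a map $h:P\to R$.

By (ii), $a$ lies in $L_q$ for all $q<0$ and in $M_q$ for all $q>0$. Hence $h(a)=0$, and similarly $h(b)=1$.
\end{proof}

\section{Products force the real line}\label{sec:products}

\subsection{The general theorem}

Let $F:\E\to\Set$ be an accessible functor that preserves small products. Since $F(1)=1$, a point $a$ of $X$ determines an element $Fa\in FX$. We say that $(X,a,b)$ is \textbf{$F$-joined} if $Fa=Fb$.

\begin{lem}\label{initial}
There is an $F$-joined object that admits a bipointed map to every $F$-joined object.
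\end{lem}
\begin{proof}
The category of bipointed objects of $\E$ is locally presentable (Ad\'amek and Rosick\'y 1994, 1.57), and its filtered colimits are computed in $\E$. Choose a regular cardinal $\kappa$ such that this category is locally $\kappa$-presentable and $F$ preserves $\kappa$-filtered colimits. Let $P$ be the product of a set of representatives for the $\kappa$-presentable $F$-joined objects. It is $F$-joined because $F$ preserves products.

Any $F$-joined object $X$ is a $\kappa$-filtered colimit of $\kappa$-presentable bipointed objects $X_i$. Since $FX$ is the filtered colimit of the sets $FX_i$, some $X_i$ is $F$-joined. This gives $P\to X_i\to X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $(P,a,b)$ be as in Lemma~\ref{initial}. By hypothesis it maps to a bipointed object whose points are disjoint, so $a$ and $b$ are disjoint. The wedge $P\vee P$ is $F$-joined, since
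\[ F(la)=F(lb)=F(ra)=F(rb). \]
So there is a bipointed map $P\to P\vee P$, and Lemma~\ref{freyd} gives a bipointed map $(P,a,b)\to(R,0,1)$. Therefore $F0=F1$. But $F$ preserves finite products, so $F(R)$ is a ring, and we have shown that $0=1$ in it.
\end{proof}

\subsection{Homotopy theories with products}

\begin{cor}\label{model}
Let $\E$ have a cofibrantly generated model structure in which
\begin{enumerate}
\item weak equivalences are closed under small products, and
\item some object weakly equivalent to $1$ has two disjoint points.
\end{enumerate}
Then $R\to1$ is a weak equivalence.
\end{cor}

Condition (1) holds whenever all objects are fibrant. Condition (2) holds whenever all cofibrations are monic, as in a Cisinski model structure, for then $\Omega\to1$ is a trivial fibration.

\begin{proof}
By (1), a product of fibrant replacements is a fibrant replacement of the product. Hence the localization $\gamma:\E\to\Ho(\E)$ preserves small products, and so does $F(X)=\Hom(\gamma1,\gamma X)$.

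There is an accessible fibrant replacement functor $X\mapsto\widehat X$ (Dugger 2001, Proposition 2.3). If $Q$ is a cofibrant replacement of $1$ and $Q'$ a cylinder on $Q$, then $F(X)$ is the coequalizer of $\Hom(Q',\widehat X)\rightrightarrows\Hom(Q,\widehat X)$. So $F$ is accessible, and Theorem~\ref{B} applies by (2). It follows that $0=1$ in the ring object $\gamma R$, which is therefore terminal.
\end{proof}

\begin{lem}\label{presheaf}
In a presheaf topos, $R$ is the constant presheaf on $\R$.
\end{lem}
\begin{proof}
This is well known. Let $U$ be representable and $\varphi:\OO(\R)\to\Sub(U)$ a frame homomorphism. A union of sieves is maximal only if one of them is, so $\{G:\varphi(G)=U\}$ is a completely prime filter. It is therefore the neighborhood filter of some $t\in\R$. An open set $G$ not containing $t$ is a union of open sets each of which misses a neighborhood of $t$, so $\varphi(G)=0$. Thus $\varphi$ is the constant $t$.
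\end{proof}

Weak equivalences of simplicial sets are not closed under infinite products. We can now see that no other choice of shapes would repair this.

\begin{cor}
If $\E$ in Corollary~\ref{model} is a presheaf topos, then $\Ho(\E)$ is a preorder.
\end{cor}
\begin{proof}
By Lemma~\ref{presheaf}, $1+1$ is a retract of $R$, so it is weakly contractible. Hence each fold map $Y+Y\cong(1+1)\times Y\to Y$ is a weak equivalence, and $\gamma$ identifies any two parallel maps of $\E$. Applied to the two projections $X\times X\to X$, this shows that $\gamma X$ is subterminal.
\end{proof}

\section{Continuity means having a universal interval}\label{sec:cont}

In this section and the next, $\E$ is pre-cohesive. We will often use three simple facts.
\begin{enumerate}
\item[(P1)] $\Gamma$ preserves limits and colimits, and hence images, unions, and intersections.
\item[(P2)] An object without points is initial, since it has no pieces and so maps to $\Disc\emptyset=0$. In particular, distinct points are disjoint and $\Sub(1)=\{0,1\}$. Thus $\Gamma(X_\E)=X$ for every sober space $X$, and so for every Hausdorff one.
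\item[(P3)] Every object $X$ is the sum of its pieces, the fibers of $X\to\Disc\pi_0X$, and these are connected.
\end{enumerate}

\begin{defn}
A \textbf{universal interval} is a connected bipointed object $(P,a,b)$ such that whenever $x$ and $y$ are points in the same piece of an object $X$, there is a map $(P,a,b)\to(X,x,y)$.
\end{defn}

\begin{thm}\label{universal}
The following are equivalent.
\begin{enumerate}
\item Axiom \textup{Cont} holds.
\item $\pi_0$ preserves all small products.
\item There is a universal interval.
\end{enumerate}
In this case there is a universal interval $P$ such that an object $A$ is discrete if and only if $A\to A^P$ is invertible.
\end{thm}
\begin{proof}
Since $X^{\Disc S}=\prod_SX$, (2) implies (1). Conversely, given a family $(X_s)_{s\in S}$, let $X$ be its sum. As $\Disc$ preserves products, $\prod_SX$ maps to $\Disc(S^S)$, and decomposing it into fibers gives
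\begin{equation}\label{power}
X^{\Disc S}\cong\coprod_{\sigma\in S^S}\ \prod_{s\in S}X_{\sigma(s)}.
\end{equation}
The map in Axiom Cont is the sum over $\sigma$ of the comparison maps $\pi_0\prod_sX_{\sigma(s)}\to\prod_s\pi_0X_{\sigma(s)}$. Taking $\sigma$ to be the identity, we see that (1) implies (2).

Assume (2). Being a left adjoint, $\pi_0$ is accessible, so Lemma~\ref{initial} applies. The piece containing the two points of the resulting object is a universal interval.

Assume (3). The map $\pi_0\prod X_s\to\prod\pi_0X_s$ is surjective, since we can choose points in given pieces. If two points of $\prod X_s$ lie in the same piece in every coordinate, then we can choose maps $P\to X_s$ joining their coordinates. Together these give a map $P\to\prod X_s$ joining the two points. Since every piece has a point, this proves injectivity, and hence (2).

For the last claim, choose a set of connected generators $U_i$ using (P3), each with a point. Replace $P$ by $P\times\prod_iU_i$, which is again a universal interval by (2). Each $U_i$ is now a retract of $P$. If $A\to A^P$ is invertible, then so is each $A\to A^{U_i}$. Hence $\Hom(U_i,A)\cong\Gamma A\cong\Hom(U_i,\Disc\Gamma A)$, and $A$ is discrete. The converse holds because $\pi_0(Y\times P)\cong\pi_0Y$ for all $Y$.
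\end{proof}

So continuity yields an axiom of the same form as R$\flat$, with $P$ in the role of the line. The next result ties $P$ to the actual line, and contains Theorem~\ref{A}(1).

\begin{thm}[\{Cont, SC\}]\label{connected}
The Dedekind reals are connected. Hence every universal interval maps to $(R,0,1)$.
\end{thm}
\begin{proof}
The functor $\pi_0$ is accessible, and it preserves products by Theorem~\ref{universal}. By Axiom SC and (P2) it identifies two disjoint points. Now apply Theorem~\ref{B}.
\end{proof}

\begin{rmk}
One cannot hope to obtain R$\flat$ itself. In sheaves on smooth manifolds, paths can be concatenated after making them constant near their ends, so the smooth line is a universal interval. But $R$ is the sheaf of continuous functions. Every map from $R$ to the smooth line is constant, also in families, although the smooth line is not discrete.
\end{rmk}

\section{Topology in a cohesive topos}\label{sec:top}

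\subsection{Spaces and continuous maps}

We first show that maps into a good space are determined by their values on points.

\begin{lem}\label{concrete}
Let $Y$ be a regular Hausdorff space. Two maps $U\to Y_\E$ that agree on points are equal.
\end{lem}
\begin{proof}
View them as frame homomorphisms $\varphi,\psi:\OO(Y)\to\Sub(U)$. Let $G$ and $N$ be open sets with $\overline N\subseteq G$. Then $\varphi(N)\cap\psi(Y\setminus\overline N)$ has no points, so it is $0$. Since $\psi(G)\cup\psi(Y\setminus\overline N)=U$, we get $\varphi(N)\subseteq\psi(G)$. By regularity such sets $N$ cover $G$. Hence $\varphi(G)\subseteq\psi(G)$, and the reverse inclusion is symmetric.
\end{proof}

\begin{cor}
In any pre-cohesive topos, $R$ is either discrete or connected.
\end{cor}
\begin{proof}
The map $\R=\Gamma R\to\pi_0R$ is a surjective ring homomorphism out of a field. So either $\pi_0R$ is the zero ring, or this map is bijective. In the second case $R\to\Disc\pi_0R\cong\Disc\Gamma R$ is left inverse to the counit, and it is also right inverse by Lemma~\ref{concrete}.
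\end{proof}

This dichotomy gives a precise meaning to Lawvere's distinction between combinatorial and continuous toposes, and Theorem~\ref{connected} places all nondegenerate models of his axioms on the second side. For instance, with Lemma~\ref{presheaf} it recovers Menni's theorem that no presheaf topos satisfies both Cont and SC. We now show that toposes on the second side deserve to be called continuous.

Recall that a space $X$ is \emph{$\Delta$-generated} if a function out of $X$ is continuous whenever its composites with all continuous maps $\R\to X$ are.

\begin{thm}\label{embed}
Suppose $R$ is connected. If $X$ is Hausdorff and $\Delta$-generated, and $Y$ is regular Hausdorff, then $f\mapsto f_\E$ is a bijection from continuous maps $X\to Y$ to maps $X_\E\to Y_\E$.
\end{thm}
\begin{proof}
It is injective because $\Gamma(f_\E)=f$. By Lemma~\ref{concrete}, it remains to show that for any $\varphi:X_\E\to Y_\E$ the function $f=\Gamma\varphi$ is continuous. Since $X$ is $\Delta$-generated we may assume $X=\R$, and after a translation it is enough to prove continuity at $0$.

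Suppose this fails. Then there are an open set $G\ni f(0)$ and a sequence $t_n\to0$ with $f(t_n)\notin G$. Let $W$ and $W'$ be the preimages under $\varphi$ of $G_\E$ and $(Y\setminus\{f(0)\})_\E$. Then $W\cup W'=R$, no $t_n$ lies in $W$, and $0$ does not lie in $W'$.

Define $\tau:\R\to\R$ to be $t_n$ on $[n,n+\frac12]$ for each $n\ge0$, linear on the intervening intervals, and $t_0$ on the negative axis. Then $\tau$ is continuous and tends to $0$ at $+\infty$. Hence the formulas
\[ x_1(y)=\tau(-\log|y|),\qquad x_2(y)=\tau(\tfrac12-\log|y|),\qquad x_1(0)=x_2(0)=0 \]
define continuous functions $\R\to\R$, and so maps $R\to R$. For each $y\ne0$, at least one of $x_1(y)$ and $x_2(y)$ is among the $t_n$. Put
\[ D=x_1^{-1}W\cap x_2^{-1}W,\qquad D'=x_1^{-1}W'\cup x_2^{-1}W'. \]
By distributivity, $D\cup D'=R$. No point $y\neq0$ lies in $D$, and $0$ does not lie in $D'$. So by (P1), $\Gamma D=\{0\}$ and $\Gamma D'=\R\setminus\{0\}$. By (P2), $D\cap D'=0$. Thus $R$ is the sum of two nonempty subobjects, a contradiction.
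\end{proof}

Together with Theorem~\ref{connected}, this proves Theorem~\ref{A}(2). In particular the maps $R^n\to R$ are exactly the continuous functions of $n$ variables.

\subsection{Shapes}

Now let $\HH$ be a pre-cohesive $\infty$-topos. Its $0$-truncated objects form a pre-cohesive topos $\E$, in which the pieces of $X$ are the components of $\shape X$. We write $\Sing X$ for the classical fundamental $\infty$-groupoid of a space $X$.

\begin{thm}\label{shape}
Suppose $R$ is connected. There is a natural map $\theta_X:\Sing X\to\shape X_\E$, which is an equivalence whenever $X$ has a basis of contractible open sets.
\end{thm}
\begin{proof}
The object $[0,1]_\E$ is connected, being a retract of $R$. Since $\shape$ preserves finite products, \eqref{prod} shows that $X\mapsto\shape X_\E$ takes homotopic maps to homotopic maps. So $\shape X_\E$ is contractible whenever $X$ is.

Now $\Sing X$ is the colimit of the terminal diagram over the category of singular simplices $|\Delta^n|\to X$. By what we just proved, it is also the colimit of the $\infty$-groupoids $\shape|\Delta^n|_\E$, and these map compatibly to $\shape X_\E$. This defines $\theta_X$, which is an equivalence if $X$ is contractible.

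An open cover $\{G_i\}$ of $G$ gives an effective epimorphism $\coprod(G_i)_\E\to G_\E$, whose \v Cech nerve is formed from the finite intersections. Hence, for any $\infty$-groupoid $K$, the presheaf $G\mapsto\Map(\shape G_\E,K)$ is a sheaf on $X$. So is $G\mapsto\Map(\Sing G,K)$, because a space is weakly equivalent to the homotopy colimit of the \v Cech nerve of any open cover (Dugger and Isaksen 2004). The map between these sheaves induced by $\theta$ is an equivalence on a basis, and so on stalks. If $K$ is truncated, it is therefore an equivalence. Thus $\theta_X$ is an equivalence after every finite truncation, and hence is an equivalence.
\end{proof}

Manifolds and CW complexes have such bases, so the proof of Theorem~\ref{A} is complete. We also find the classical homotopy category inside the one that Lawvere attaches to $\E$, whose hom-sets are the pieces of exponentials.

\begin{cor}[\{Cont, SC\}]
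If $\E$ arises from a pre-cohesive $\infty$-topos, then for CW complexes $X$ and $Y$ the set $\pi_0\bigl((Y_\E)^{X_\E}\bigr)$ is the set $[X,Y]$ of homotopy classes of maps.
\end{cor}
\begin{proof}
By Theorem~\ref{embed}, the points of the exponential are the continuous maps. Homotopic maps lie in the same piece by \eqref{prod}, so $[X,Y]$ surjects onto the set of pieces. Maps in the same piece induce homotopic maps on shapes, since $\shape$ preserves finite products. By Theorem~\ref{shape} they are homotopic.
\end{proof}

\section{Real-cohesion does not imply continuity}\label{sec:counter}

By Theorem~\ref{universal}, to violate continuity we must arrange that no single interval joins all the points that lie in a common piece. Axiom R$\flat$ leaves room for this, because it also makes a bundle of convex sets over $\R$ connected, even if no path in the bundle leaves its fiber. We will adjoin a sequence of such bundles, none of which can be crossed using the earlier ones.

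\subsection{The site}

Let $H=\R^{\N}$ with the product topology, and let $H_0\subseteq H$ be the dense subspace of finitely supported sequences. The construction depends on functions $b_1,b_2,\ldots:\R\to H$, not assumed continuous, which we will choose shortly.

\begin{defn}
A \textbf{step} of level $n$ over a space $X$ is a projection
\[ p:Y=\{(x,v)\in X\times C: v\in B_x\}\longrightarrow X \]
of one of the following two kinds.
\begin{itemize}
\item $C$ is a nonempty open interval in $\R$, and $B_x=\R$.
\item $C$ is a nonempty convex open subset of $H$, and $B_x=b_k(f(x))+H_0$ for some $1\le k\le n$ and some continuous $f:X\to\R$.
\end{itemize}
A \textbf{tower} is a finite composite of steps, and a \textbf{cell} is the domain of a tower over the one-point space.
\end{defn}

A pullback of a step along a continuous map is a step. A \emph{box} in $Y$ is a set $Y\cap(U\times C')$, with $U\subseteq X$ open and $C'\subseteq C$ convex and open. The boxes form a basis closed under finite intersections. Each $B_x$ is convex and dense, so a nonempty box maps onto $U$, by a step. Thus steps are open surjections with convex fibers, and it follows that cells are nonempty and connected.

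Let $\C_n$ be the smallest collection of spaces that contains the point and is closed under passing to open subspaces and to domains of steps of level $n$. It depends only on $b_1,\dots,b_n$. Its members are separable and metrizable, so each has at most $\mathfrak c=2^{\aleph_0}$ open subsets and at most $\mathfrak c$ continuous maps to $\R\times H$. Hence $|\C_n|\le\mathfrak c$. Among the cells are
\[ V_k=\{(x,v)\in\R\times H: v\in b_k(x)+H_0\}. \]

\begin{lem}\label{generic}
The functions $b_k$ can be chosen so that, for every connected $T\in\C_{k-1}$, every continuous map $T\to V_k$ has constant first coordinate.
\end{lem}
\begin{proof}
Suppose $b_1,\dots,b_{k-1}$ are chosen. There are at most $\mathfrak c$ continuous maps $(f,g):T\to\R\times H$ with $T\in\C_{k-1}$ connected and $f$ not constant. List them as $(f_\alpha,g_\alpha)$ for $\alpha<\mathfrak c$. The image of $f_\alpha$ is a nondegenerate interval, so we can recursively choose points $t_\alpha$ such that the numbers $f_\alpha(t_\alpha)$ are distinct. Put
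\[ b_k(f_\alpha(t_\alpha))=g_\alpha(t_\alpha)+(1,1,1,\dots), \]
and let $b_k$ be $0$ elsewhere. Then $(f_\alpha,g_\alpha)$ sends $t_\alpha$ outside $V_k$.
\end{proof}

Fix such functions, and let $\C$ be the category of all spaces in $\bigcup_n\C_n$ and all continuous maps. By induction, using boxes, every object has a basis of open cells. The category $\C$ has finite products, since we can repeat the construction of one space over another, and a product of two cells is a cell.

Declare a sieve on $X$ to be covering if every $x\in X$ has an open neighborhood $U$ and a tower $W\to U$ whose composite to $X$ lies in the sieve. These sieves are stable under pullback. For transitivity, note that by induction on the length of a tower $W\to U$, each point of $W$ has arbitrarily small open neighborhoods that map onto open subsets of $U$ by towers. So we have a Grothendieck topology.

This topology is generated by open covers and steps, and both classes are stable under pullback. Therefore a presheaf of $\infty$-groupoids is a sheaf if and only if it satisfies \v Cech descent for these two classes (Hoyois 2014, Appendix C). Representables are sheaves, since open surjections are quotient maps.

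Let $\HH$ be the $\infty$-topos of hypercomplete sheaves on $\C$, and identify objects of $\C$ with the sheaves they represent. Since every object is covered by cells, we have:
\begin{enumerate}
\item[($\dagger$)] A map of presheaves that is an equivalence on all cells becomes an equivalence in $\HH$. In particular, the cells generate $\HH$ under colimits.
\end{enumerate}

\subsection{Cohesion}

Cells need not be path-connected, so we cannot compute their shapes with singular complexes. We use constant sheaves instead. For a truncated $\infty$-groupoid $K$, let $\uK(X)$ denote the global sections of the constant sheaf with stalk $K$ on the topological space $X$.

\begin{lem}\label{convex}
For every step $p:Y\to X$, the pullback map $\uK(X)\to\uK(Y)$ is an equivalence.
\end{lem}
\begin{proof}
We claim that $W\mapsto\uK(pW)$ is a sheaf on the basis of boxes in $Y$. Let a box $W$ be covered by boxes $W_i$, and form the simplicial sheaf on $X$ whose $m$-th term is
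\[ \coprod_{i_0,\dots,i_m}p(W_{i_0}\cap\dots\cap W_{i_m}). \]
Its stalk at $x$ is the nerve of the open cover of the fiber $W_x$ by the sets $(W_i)_x$. All finite intersections of these sets are convex, so by the nerve theorem (Dugger and Isaksen 2004) the stalk is weakly equivalent to $W_x$. That is, it is contractible if $x\in pW$ and empty otherwise. So the map from the colimit of this simplicial sheaf to $pW$ is an equivalence on stalks. Mapping into the constant sheaf on $X$, which is truncated, proves the claim.

Pullback gives a map $\uK(pW)\to\uK(W)$ of truncated sheaves on the basis of boxes. It is an equivalence on stalks, because $p$ takes a neighborhood basis of $y$ to one of $p(y)$. Hence it is an equivalence, and we take $W=Y$.
\end{proof}

\begin{thm}
The $\infty$-topos $\HH$ is pre-cohesive, and every cell has contractible shape.
\end{thm}
\begin{proof}
For truncated $K$, the presheaf $\uK$ satisfies descent for open covers. Each term of the \v Cech nerve of a step over $X$ is a tower over $X$, so by Lemma~\ref{convex} it satisfies descent for steps too. The same lemma shows that $K\to\uK(T)$ is an equivalence for every cell $T$. For general $K$, define $\uK$ as the limit of these sheaves over the Postnikov tower of $K$. It is hypercomplete, and its value on cells is again $K$. By ($\dagger$), $\uK$ is the constant object $\Disc K$. Thus
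\[ \Map(T,\Disc K)\simeq K\quad\text{for every cell }T. \]

Taking $T=1$ shows that $\Disc$ is fully faithful. As cells generate under colimits, $\Disc$ has a left adjoint $\shape$, with $\shape T\simeq1$. The map $\shape(X\times Y)\to\shape X\times\shape Y$ is an equivalence for cells, and both sides preserve colimits in each variable, so it is always an equivalence. Every object is covered by cells, and cells have points, so $\Gamma X\to\shape X$ is surjective on components.

Finally, evaluation at the point has a right adjoint on presheaves, sending $K$ to $X\mapsto K^{|X|}$, where $|X|$ is the underlying set. This is a sheaf because our covers are surjective on underlying sets. It is a limit of truncated sheaves, and so hypercomplete. This gives $\Codisc$.
\end{proof}

\subsection{Real-cohesion}

Axioms LEM and AC say that the base is classical (Shulman 2018, \S7), and they hold because our base consists of ordinary $\infty$-groupoids. Axiom T says that the predicate $x>0$ is codiscrete. In categorical terms, a map into $R$ factors through the positive reals as soon as it is positive at every point.

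\begin{lem}\label{reals}
The Dedekind reals of $\HH$ are represented by $\R\in\C$, and Axiom \textup{T} holds.
\end{lem}
\begin{proof}
For $X\in\C$, the inclusion $\OO(X)\to\Sub(X)$ is a frame homomorphism. So a continuous function $f:X\to\R$ determines a map $X\to R$, naturally in $X$, whose action on points is $f$. By Lemma~\ref{concrete}, it remains to show that $f=\Gamma\varphi$ is continuous for every $\varphi:X\to R$.

Let $x\in X$, and let $G$ be an open neighborhood of $f(x)$. The preimages under $\varphi$ of $G_\E$ and $(\R\setminus\{f(x)\})_\E$ cover $X$. So there are a neighborhood $U$ of $x$ and a tower $W\to U$ that factors through one of these two subobjects. It cannot be the second, since the tower has $x$ in its image. As the tower is surjective, $f(U)\subseteq G$.

Under this identification, the subobject of $X$ where $f>0$ is the open subspace $f^{-1}(0,\infty)$. This is all of $X$ if $f$ is positive at every point. So Axiom T holds for maps out of representables, and hence for all maps.
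\end{proof}

\begin{thm}
Axiom \textup{R$\flat$} holds in $\HH$.
\end{thm}
\begin{proof}
If $T$ is a cell then so is $T\times\R$. Hence $\Disc K\to(\Disc K)^R$ is an equivalence on cells, and so is an equivalence.

Conversely, suppose $A\to A^R$ is an equivalence. By Lemma~\ref{reals}, $A(X)\simeq A(X\times\R)$ for all $X\in\C$. Every homotopy extends from $X\times[0,1]$ to $X\times\R$, so $A$ inverts the homotopy equivalences in $\C$.

Let $Y\to X$ be a step, with \v Cech nerve $Y_m=Y\times_X\dots\times_XY$. Each projection $Y_m\to Y$ is a homotopy equivalence, because the fibers are convex and we can move the other coordinates linearly to the chosen one. By two-out-of-three, all the simplicial operators of $Y_\bullet$ are homotopy equivalences. So the cosimplicial object $A(Y_\bullet)$ is essentially constant, and descent gives $A(X)\simeq A(Y)$. By induction, $A(1)\simeq A(T)$ for every cell $T$. Thus $\Disc\Gamma A\to A$ is an equivalence by ($\dagger$).
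\end{proof}

\subsection{The failure of continuity}

\begin{proof}[Proof of Theorem~\ref{Cthm}]
We have verified that $\HH$ is pre-cohesive and satisfies the four axioms. Let $Z=\prod_{k\ge1}V_k$. The first coordinates of a point of $Z$ form a sequence of real numbers. Define the \emph{germ} of the point to be the class of this sequence modulo eventual equality. Every germ occurs.

A cell $T$ is connected and belongs to some $\C_n$. By Lemma~\ref{generic}, for any map $T\to Z$ the first coordinate of $T\to V_k$ is constant for all $k>n$. So all points of $T$ are sent to points with the same germ.

For each germ $g$, let $Z_g\subseteq Z$ be the union of the images of all maps from cells whose points go to points of germ $g$. These subobjects cover $Z$. By (P1), the points of $Z_g$ are those of germ $g$, so by (P2) the $Z_g$ are pairwise disjoint. Therefore $Z$ has uncountably many pieces.

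Finally, let $A=\coprod_{k\ge1}V_k$. This object is $0$-truncated, and $\shape A$ is the set of positive integers, which we identify with $\N$. By \eqref{power}, the fiber of
\[ \shape(A^{\N})\longrightarrow(\shape A)^{\N}=\N^{\N} \]
over the identity is $\shape Z$, and this is not connected.
\end{proof}

\section*{References}

{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}}
\item Ad\'amek, J. and J. Rosick\'y (1994). \emph{Locally Presentable and Accessible Categories}. Cambridge University Press.
\item Dugger, D. (2001). Combinatorial model categories have presentations. \emph{Adv. Math.} 164, 177--201.
\item Dugger, D. and D. C. Isaksen (2004). Topological hypercovers and $\mathbb{A}^1$-realizations. \emph{Math. Z.} 246, 667--689.
\item Freyd, P. (2008). Algebraic real analysis. \emph{Theory Appl. Categ.} 20, 215--306.
\item Hoyois, M. (2014). A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula. \emph{Algebr. Geom. Topol.} 14, 3603--3658.
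\item Johnstone, P. T. (1982). \emph{Stone Spaces}. Cambridge University Press.
\item Johnstone, P. T. (2002). \emph{Sketches of an Elephant: A Topos Theory Compendium}. Oxford University Press.
\item Lawvere, F. W. (2007). Axiomatic cohesion. \emph{Theory Appl. Categ.} 19, 41--49.
\item Lurie, J. (2009). \emph{Higher Topos Theory}. Princeton University Press.
\item Marmolejo, F. and M. Menni (2017). On the relation between continuous and combinatorial. \emph{J. Homotopy Relat. Struct.} 12, 379--412. arXiv:1602.02826.
\item Menni, M. (2014). Continuous cohesion over sets. \emph{Theory Appl. Categ.} 29, 542--568.
\item Michael, E. (1956). Continuous selections I. \emph{Ann. of Math.} 63, 361--382.
\item Schreiber, U. (2013). Differential cohomology in a cohesive $\infty$-topos. arXiv:1310.7930.
\item Shulman, M. (2018). Brouwer's fixed-point theorem in real-cohesive homotopy type theory. \emph{Math. Structures Comput. Sci.} 28, 856--941. arXiv:1509.07584.
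\end{list}}

\end{document}
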